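\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Min-max formulas for nonlocal elliptic operators via a barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillen and Schwab showed that a Lipschitz operator with the Global Comparison Property is a min-max of L\'evy type operators, which can be taken translation invariant, or with continuous coefficients, under corresponding hypotheses. We give an elementary proof. Comparison with one explicit barrier bounds the increments of the operator by a supremum of constant coefficient operators with a single jump, and this bound is already the min-max formula. Generalized gradients, Courr\`ege's theorem and the Whitney extension are not used. We also correct the original assertions about the free terms of the formula and about attainment of the maximum.
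\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be an operator acting on functions on $\R^d$. One says that $I$ has the \textbf{Global Comparison Property} (GCP) when
\begin{align*}
 u\le v \text{ in } \R^d,\quad u(x)=v(x)\qquad\Longrightarrow\qquad I(u,x)\le I(v,x).
\end{align*}
The basic linear examples are the operators of L\'evy type,
\begin{align}\label{eq:levy}
 L(u,x)={}&\tr(A(x)D^2u(x))+B(x)\cdot\nabla u(x)+C(x)u(x)\\
 &+\int_{\R^d\setminus\{0\}}\big(u(x+y)-u(x)-\mathbf 1_{B_1}(y)\nabla u(x)\cdot y\big)\,\mu(x,dy),\nonumber
\end{align}
with $A\ge0$ and $\mu\ge0$. Infima and suprema preserve the GCP, so it also holds for
\begin{align}\label{eq:minmax}
 I(u,x)=\min_a\sup_b\,\{f_{ab}(x)+L_{ab}(u,x)\}
\end{align}
whenever the $L_{ab}$ are of L\'evy type. We call the $f_{ab}$ the free terms.

Guillen and Schwab \cite{GS19,GS20} proved the converse for Lipschitz operators. In \cite{GS20} it takes three forms: a formula at each point, a formula with constant coefficients when $I$ commutes with translations, and a formula with equicontinuous coefficients when $I$ does so approximately. Their strategy is to linearize $I$ and then to identify the linearizations. For the third form, this requires approximating $I$ on grids by Whitney extensions and passing to the limit.

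The point of this note is that no linearization is needed. The function $u-v$ is touched from above at $x$ by its (truncated) first order Taylor polynomial plus a multiple of a fixed barrier. The least such multiple is a supremum of difference quotients, and each of these quotients is a L\'evy type operator. Section \ref{sec:barrier} turns this observation into the min-max formula, with constant coefficients in all three cases. Section \ref{sec:x} is needed only to give the free terms a common modulus of continuity.

\subsection{Assumptions and main results}

We treat all the spaces of \cite{GS20} at once. Let $\beta\in[0,2]\cup\{1^+,2^+\}$, and let $X=C^\beta_b(\R^d)$, with its usual norm $\|\cdot\|$, be
\begin{align*}
 C^0_b\ \ (\beta=0),\quad C^{0,\beta}_b\ \ (0<\beta\le1),\quad C^1_b\ \ (\beta=1^+),\quad C^{1,\beta-1}_b\ \ (1<\beta\le2),\quad C^2_b\ \ (\beta=2^+).
\end{align*}
The main case is $X=C^2_b$. As exponents, $1^+$ and $2^+$ mean $1$ and $2$. In the first two cases the functions in $X$ need not have a gradient, and \emph{every term containing one is to be omitted}, in \eqref{eq:levy} and everywhere below. (For $\beta=1$, at a point of differentiability, this amounts to \eqref{eq:levy} with the bounded drift $\int_{B_1}y\,\mu(x,dy)$.) We write $\tau_zu=u(\cdot+z)$, and measure the size of \eqref{eq:levy} by
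\begin{align*}
 [L]:=\sup_x\Big(|A(x)|+|B(x)|+|C(x)|+\int\min\{1,|y|^\beta\}\,\mu(x,dy)\Big).
\end{align*}
The letter $K$ denotes constants that depend only on $d$ and $\beta$. The following assumptions are those of \cite{GS20}.

\begin{assumption}\label{a:gcp}
$I:X\to C^0_b(\R^d)$ has the GCP and is Lipschitz, with constant $\Lambda$.
\end{assumption}

\begin{assumption}\label{a:ti}
$I(\tau_zu,x)=I(u,x+z)$ for all $u,x,z$.
\end{assumption}

\begin{assumption}\label{a:tight}
There is a function $\rho(R)$, tending to $0$ as $R\to\infty$, such that $|I(u)-I(v)|\le\rho(R)\|u-v\|_\infty$ in $B_R(x_0)$ whenever $u=v$ in $B_{2R}(x_0)$.
\end{assumption}

\begin{assumption}\label{a:reg}
There are a modulus of continuity $\omega$ and constants $\Gamma(r)>0$ such that, for all $u,v\in X$, $x,z\in\R^d$ and $r>0$,
\begin{multline*}
 \big|I(v+\tau_{-z}u,x+z)-I(v,x+z)-I(v+u,x)+I(v,x)\big|\\
 \le\omega(|z|)\,\Gamma(r)\big(\|u\|_{C^\beta(B_{2r}(x))}+\|u\|_{L^\infty(\R^d\setminus B_r(x))}\big).
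\end{multline*}
\end{assumption}

\begin{theorem}\label{t:main}
Under Assumption \ref{a:gcp}, there is a family $\{L_b\}$ of L\'evy type operators with constant coefficients and $[L_b]\le K\Lambda$ such that, for all $u\in X$ and $x\in\R^d$,
\begin{align}\label{eq:main}
 I(u,x)=\min_{v\in X}\sup_b\,\{I(v,x)+L_b(u-v,x)\}.
\end{align}
In particular \eqref{eq:minmax} holds with $f_{ab}\in C^0_b(\R^d)$. Each $L_b$ has $A=0$, and its L\'evy measure is a multiple of a Dirac mass.
\end{theorem}

\begin{theorem}\label{t:ti}
Under Assumptions \ref{a:gcp} and \ref{a:ti}, formula \eqref{eq:minmax} holds with the operators $L_b$ of Theorem \ref{t:main} and with constant free terms $f_{ab}$.
\end{theorem}

\begin{theorem}\label{t:reg}
Under Assumptions \ref{a:gcp} and \ref{a:reg}, formula \eqref{eq:minmax} holds with $f_{ab}=I(0,\cdot)+c_{ab}$, where the $c_{ab}$ are constants, and with L\'evy type operators $L_{ab}:X\to C^0_b(\R^d)$ satisfying $[L_{ab}]\le K\Lambda$ and $A_{ab}=0$. There are constants $\Gamma'$ and $\Gamma'(r)$, independent of $a$ and $b$, such that $B_{ab}$ and $C_{ab}$ have modulus of continuity $\Gamma'\omega$, and
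\begin{align*}
 \|\mu_{ab}(x)-\mu_{ab}(x')\|_{\mathrm{TV}(\R^d\setminus B_r)}\le\Gamma'(r)\,\omega(|x-x'|)\qquad\text{for all }r>0.
\end{align*}
\end{theorem}

In all three theorems the index $a$ specifies a function $v\in X$, and
\begin{align}\label{eq:f}
 \|f_{ab}\|_\infty\le\|I(0)\|_\infty+K\Lambda\|v\|.
\end{align}
The minimum is attained when $v$ is a suitable translate of $u$, and then every $b$ attains the supremum. Attainment for all $a$ is a separate matter, and it is the only place where Assumption \ref{a:tight} enters.

\begin{proposition}\label{p:max}
Let $X=C^2_b$ and add Assumption \ref{a:tight}. Then the families in Theorems \ref{t:main}--\ref{t:reg} can be chosen so that the supremum is always a maximum. All conclusions persist, except that $A$ need not vanish and $\mu$ need not be atomic. In Theorem \ref{t:reg}, $A_{ab}$ has modulus $\Gamma'\omega$.
\end{proposition}

For $X=C^2_b$ these results are \cite[Theorems 1.9--1.11]{GS20}, and for the other spaces they are \cite[Theorem 1.14]{GS20}. Our statements depart from the printed ones at three points, where the latter are false.
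\begin{enumerate}
\item In \cite{GS20} the free terms are said to be bounded uniformly in $a,b$. Example \ref{ex:bound} shows that this can be impossible. Its replacement \eqref{eq:f} gives a uniform bound when $u$ ranges over a bounded set.
\item In \cite[Theorem 1.11]{GS20} the free terms are said to share a modulus of the form $C\omega(2\,\cdot)$. This requires $I(0,\cdot)$ to have such a modulus, which the assumptions do not imply (Example \ref{ex:mod}). Whenever $I(0,\cdot)$ does have one, Theorem \ref{t:reg} gives the assertion.
\item In \cite{GS20} the supremum is written as a maximum. Without Assumption \ref{a:tight} no choice of family need achieve this (Example \ref{ex:max}), so ``max'' has to be read as ``sup''. We read it so throughout, and prove attainment for every $a$ only in the setting of Proposition \ref{p:max}, which is that of \cite[Theorem 1.11]{GS20}.
\end{enumerate}

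\subsection{Background}

The linear case is due to Courr\`ege \cite{Co}. The nonlinear theorem was first proved in \cite{GS19}, on Riemannian manifolds, by finite dimensional approximation. In \cite{GS20}, the first two forms of the result are derived from Lebourg's mean value theorem and a version of Courr\`ege's theorem, while the third retains the approximation scheme. Abedin and Schwab \cite{AS} adapted that scheme to Hele-Shaw flow. More recently, Schwab, Tu and Turanova \cite{STT} proved a min-max representation on $C^{1,\gamma}$ and used it to extend operators to functions that are only pointwise $C^{1,\gamma}$.

Writing a Lipschitz function as a minimum of cones, and each cone as a maximum of affine functions, is a classical device; see Evans \cite{Ev}. The closest precedent for our argument concerns monotone, additively homogeneous maps. These are Lipschitz for the one-sided norm $\max_iw_i$, and are therefore a min-max over Dirac masses. This is due to Rubinov and Singer \cite{RS} and to Gunawardena and Sparrow, following Kolokoltsov; Akian, Gaubert and Hochart \cite{AGH} give the history and a version for general one-sided norms. Our contribution in Section \ref{sec:barrier} is to identify the one-sided norm that belongs to the GCP. The barrier itself is used for linear functionals in \cite[Lemma 3.6]{GS20}, and a related touching argument appears in \cite[Proposition 3.2]{GS20}. The difference identity in Lemma \ref{l:two} is the one behind Marchaud's inequality \cite{Ma}.

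Our linear operators are not derivatives of $I$. They therefore do not inherit extra structure that $I$ may have, such as an ellipticity class. That is not part of the theorems above, but it matters in applications such as \cite{AS}, where linearization remains the appropriate tool.

\section{A one-sided estimate for functionals with the GCP}\label{sec:barrier}

Fix $\chi\in C^\infty_c(B_1)$ with $0\le\chi\le1$ and $\chi=1$ in $B_{1/2}$. For $w\in X$ define
\begin{gather*}
 m(y):=\frac{|y|^\beta}{1+|y|^\beta},\qquad Pw(y):=w(0)+\chi(y)\nabla w(0)\cdot y,\qquad \Rem w:=w-Pw,\\
 N(w):=|w(0)|+|\nabla w(0)|+\sup_{y\ne0}\frac{(\Rem w(y))^+}{m(y)}.
\end{gather*}
The functional $N$ is sublinear, and Taylor's formula gives $N(w)\le K\|w\|$. We recenter $I$ by setting
\begin{align*}
 G_x(w):=I(\tau_{-x}w,x)-I(0,x),\qquad\text{so that}\qquad I(u,x)=I(0,x)+G_x(\tau_xu).
\end{align*}
Under Assumption \ref{a:gcp}, each $G_x$ is $\Lambda$-Lipschitz on $X$ and has the GCP at the origin.

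\begin{lemma}\label{l:barrier}
There is $K_0=K_0(d,\beta)$ such that $G_x(u)-G_x(v)\le K_0\Lambda N(u-v)$ for all $u,v\in X$ and $x\in\R^d$.
\end{lemma}

\begin{proof}
Let $w=u-v$ and $s=\sup(\Rem w)^+/m$. If $\beta\notin\{0,1^+\}$, then $m\in X$, and
\begin{align*}
 u\le v+Pw+sm,\qquad\text{with equality at }0.
\end{align*}
The GCP and then the Lipschitz bound give
\begin{align*}
 G_x(u)\le G_x(v+Pw+sm)\le G_x(v)+\Lambda\|Pw+sm\|\le G_x(v)+K\Lambda N(w).
\end{align*}
If $\beta\in\{0,1^+\}$, replace $sm$ by $\chi_\varepsilon\Rem w+(1-\chi_\varepsilon)sm$, where $\chi_\varepsilon=\chi(\cdot/\varepsilon)$. This function belongs to $X$ and still touches $\Rem w$ from above at $0$. As $\varepsilon\to0$ we have $\|(1-\chi_\varepsilon)m\|\le K$ and $\|\chi_\varepsilon\Rem w\|\to0$, the latter because $\Rem w$ vanishes at $0$, together with its gradient if $\beta=1^+$. The same bound follows.
\end{proof}

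Let $b=(c,p,\sigma,y)$ range over $c\in[-1,1]$, $p\in\overline{B_1}$, $\sigma\in[0,1]$ and $y\in\R^d\setminus\{0\}$. Set
\begin{align}\label{eq:ell}
 \ell_b(w):=c\,w(0)+p\cdot\nabla w(0)+\frac{\sigma}{m(y)}\Rem w(y),\qquad\text{so that}\qquad\sup_b\ell_b(w)=N(w).
\end{align}
The operator $u\mapsto\ell_b(\tau_xu)$ is of the form \eqref{eq:levy}, with
\begin{align}\label{eq:coef}
 A=0,\qquad B=p+\frac{\sigma}{m(y)}\big(\mathbf 1_{B_1}(y)-\chi(y)\big)y,\qquad C=c,\qquad\mu=\frac{\sigma}{m(y)}\delta_y.
\end{align}
Its size is at most $K$, because $\min\{1,|y|^\beta\}\le2m(y)$ and $\mathbf 1_{B_1}-\chi$ vanishes unless $1/2\le|y|\le1$.

\subsection{Proofs of Theorems \ref{t:main} and \ref{t:ti}}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $L_b(u,x):=K_0\Lambda\,\ell_b(\tau_xu)$. By Lemma \ref{l:barrier} and \eqref{eq:ell},
\begin{align*}
 I(u,x)\le\sup_b\,\{I(v,x)+L_b(u-v,x)\}\qquad\text{for every }v\in X,
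\end{align*}
with equality for $v=u$. This is \eqref{eq:main}. Taking $a=v$ and $f_{ab}=I(v,\cdot)-L_b(v,\cdot)\in C^0_b$ gives \eqref{eq:minmax} and \eqref{eq:f}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ti}]
Apply \eqref{eq:main} to $\tau_xu$ at the origin:
\begin{equation*}
 I(u,x)=I(\tau_xu,0)=\min_{v\in X}\sup_b\,\{I(v,0)-L_b(v,0)+L_b(u,x)\}.\qedhere
\end{equation*}
\end{proof}

\begin{remark}
In \cite{GS20}, formula \eqref{eq:main} is also written for functions $u$ that are only pointwise $C^\beta$ at $x$, where $I$ is not defined a priori. For bounded such $u$, each $L_b(u,x)$ makes sense and $N(\pm\tau_xu)<\infty$. The right side of \eqref{eq:main}, with an infimum over $v$, is then finite by Lemma \ref{l:barrier} and the sublinearity of $N$. It defines an extension of $I(\cdot,x)$ with the GCP.
\end{remark}

\section{Analysis of the dependence on $x$}\label{sec:x}

Constant coefficients have every modulus of continuity, so Theorem \ref{t:main} already contains what Theorem \ref{t:reg} says about the linear operators. It remains to arrange that $f_{ab}-I(0,\cdot)$ is constant. We do so by including a base point in the index $a$, which calls for a version of Lemma \ref{l:barrier} comparing $G_x(u)$ with $G_{x'}(v)$.

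Assumptions \ref{a:gcp} and \ref{a:reg} are in force in this section. The case $\Lambda=0$ is trivial. After rescaling $I$ and $\omega$ and enlarging $\Gamma$, we may assume $\Lambda=1$, $\Gamma(1)=1$ and $\Gamma\ge1$. We also replace $\omega$ by the least nondecreasing function for which Assumption \ref{a:reg} holds. It is subadditive, as one sees by splitting a translation in two. If it vanishes at a positive point, then it vanishes identically, so $G_x$ does not depend on $x$ and Theorem \ref{t:ti} applies to $I-I(0)$. We therefore assume $\omega>0$ on $(0,\infty)$. Then
\begin{align*}
 t(x,x'):=\min\{1,\omega(|x-x'|)\}
\end{align*}
is a metric.

\subsection{Changing the base point}

Fix $x$ and $x'=x+z$. Put $F(u)=I(\tau_{-x}u,x)$, $F'(u)=I(\tau_{-x}u,x')$, $T=\tau_{-z}$, and
\begin{align*}
 E_v(u):=F'(v+Tu)-F'(v)-F(v+u)+F(v),\qquad e(u):=\sup_{v\in X}|E_v(u)|.
\end{align*}
Note that $E_0(u)=G_{x'}(u)-G_x(u)$. Assumption \ref{a:reg} gives, for every $r>0$,
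\begin{align}\label{eq:e}
 e(u)\le\omega(|z|)\Gamma(r)\|u\|_r,\qquad\text{where }\|u\|_r:=\|u\|_{C^\beta(B_{2r})}+\|u\|_\infty.
\end{align}
The next lemma lets us use different values of $r$ for different pieces of $u$.

\begin{lemma}\label{l:two}
Let $h,g\in X$, where $g=0$ in $B_{3r}$ and $|z|\le r$. For every integer $n\ge1$,
\begin{align*}
 e(h+g)\le e(h)+\omega(|z|)\Gamma(r)\Big(\frac2n\|h\|_r+7n\|g\|_\infty\Big).
\end{align*}
\end{lemma}

\begin{proof}
Write $\varepsilon=\omega(|z|)\Gamma(r)$, $\Delta_hF(v)=F(v+h)-F(v)$ and $\psi=Tg-g$. Expanding both sides shows that
\begin{align}\label{eq:id}
 E_v(h+g)=E_{v+Tg}(h)+E_v(g)+\Delta_h\Delta_\psi F(v+g).
\end{align}
Together with \eqref{eq:e} this yields, for arbitrary $h,g\in X$,
\begin{align}\label{eq:second}
 \sup_X|\Delta_h\Delta_{Tg-g}F|\le2\varepsilon(\|h\|_r+\|g\|_r).
\end{align}
For the given $g$ we have $\|g\|_r=\|g\|_\infty$ and $\|\psi\|_r\le2\|g\|_\infty$. Now use the identity
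\begin{align*}
 n\Delta_\psi=\Delta_{n\psi}-\sum_{i=0}^{n-1}\Delta_{i\psi}\Delta_\psi,
\end{align*}
and apply \eqref{eq:second} to the pairs $(h,ng)$ and $(i\psi,g)$. Since $\Delta_h$ at most doubles a supremum,
\begin{align*}
 n\sup_X|\Delta_h\Delta_\psi F|\le2\varepsilon(\|h\|_r+n\|g\|_\infty)+4\varepsilon\sum_{i=0}^{n-1}(2i+1)\|g\|_\infty
 \le2\varepsilon\|h\|_r+6\varepsilon n^2\|g\|_\infty.
\end{align*}
Insert this and $e(g)\le\varepsilon\|g\|_\infty$ in \eqref{eq:id}.
\end{proof}

Let $\theta_1=1-\chi(2\,\cdot)$ and $\theta_j=\chi(2^{j-1}\cdot)-\chi(2^j\cdot)$ for $j\ge2$. These functions form a partition of unity on $\R^d\setminus\{0\}$, and $\theta_j=0$ in $B_{4r_j}$, where $r_j=2^{-j-3}$. Set
\begin{align*}
 n_j:=\lceil2^j\Gamma(r_j)\rceil,\qquad\kappa_j:=\min\{n_j^{-2},\omega(r_j)\},\qquad k(y):=\min\{\kappa_j:\theta_j(y)>0\}.
\end{align*}
Then $0<k\le1$, $k(y)\to0$ as $y\to0$, and $k$ is bounded away from zero outside each ball $B_r$.

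\begin{lemma}\label{l:many}
Let $h,g\in X$, with $g=0$ near the origin. If $\|h\|\le s$ and $|g|\le s\,km$, then
\begin{align*}
 |G_{x'}(h+g)-G_x(h+g)|\le Ks\,t(x,x').
\end{align*}
\end{lemma}

\begin{proof}
Write $t=t(x,x')$. The function $g$ is the finite sum of the $g_j=\theta_jg$, and $|g_j|\le s\kappa_j\theta_jm$. The pieces with $\kappa_j\le t$ add up to a function $g'$ with $N(\pm g')\le st$. By Lemma \ref{l:barrier}, removing $g'$ changes $G_x(h+g)$ and $G_{x'}(h+g)$ by at most $K_0st$ each.

For the remaining indices we have $t<\kappa_j$, hence $t=\omega(|z|)<\omega(r_j)$ and $|z|<r_j$. Add these $g_j$ to $h$ one at a time, in increasing order of $j$. The pieces preceding $g_j$ vanish in $B_{2r_j}$, so the current partial sum has $\|\cdot\|_{r_j}$ norm at most $3s$. By Lemma \ref{l:two} with $r=r_j$ and $n=n_j$, adding $g_j$ increases $e$ by at most
\begin{align*}
 t\,\Gamma(r_j)\big(6s/n_j+7n_js\kappa_j\big)\le13\cdot2^{-j}st.
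\end{align*}
Finally $e(h)\le2st$, by \eqref{eq:e} with $r=1$ if $t<1$, and by the Lipschitz bound if $t=1$. Summing over $j$ and using $|E_0|\le e$ finishes the proof.
\end{proof}

\subsection{A one-sided estimate with two base points}

For $t\in[0,1]$ and $b=(c,p,\sigma,y)$ as in \eqref{eq:ell}, define
\begin{gather*}
 \lambda_t(y):=\frac{\min\{1,t/k(y)\}}{m(y)},\qquad
 \ell^t_b(w):=tc\,w(0)+tp\cdot\nabla w(0)+\sigma\lambda_t(y)\Rem w(y),\\
 N_t(w):=\sup_b\ell^t_b(w)=t|w(0)|+t|\nabla w(0)|+\sup_{y\neq0}\lambda_t(y)(\Rem w(y))^+.
\end{gather*}
Thus $\ell^0_b=0$ and $\ell^1_b=\ell_b$.

\begin{lemma}\label{l:twopoint}
There is $K_1=K_1(d,\beta)$ such that, for all $u,v\in X$ and with $t=t(x,x')$,
\begin{align*}
 G_x(u)-G_{x'}(v)\le K_1\big(N(u-v)+N_t(u)+N_t(-v)\big).
\end{align*}
\end{lemma}

\begin{proof}
By Lemma \ref{l:barrier} we may assume $t>0$. Let $s=N_t(u)+N_t(-v)$, $U=\Rem u$ and $V=\Rem v$. Let $M(y)$ be the point closest to $0$ in the segment joining $U(y)$ and $V(y)$. Then
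\begin{align}\label{eq:median}
 U-M\le(U-V)^+,\qquad M-V\le(U-V)^+,
\end{align}
and $|M|\le\max\{U^+,(-V)^+\}\le sm\max\{1,k/t\}$.

The function $g_0=\operatorname{sgn}(M)(|M|-sm)^+$ satisfies $|M-g_0|\le sm$ and $|g_0|\le skm/t$. It vanishes where $k\le t$, and so near the origin. It is bounded and continuous, and uniformly continuous if $\beta>0$. Given $s'>s$, mollifying $g_0$ (or keeping it, if $\beta=0$) produces $g\in X$ that vanishes near the origin and satisfies
\begin{align*}
 |M-g|\le s'm,\qquad|g|\le s'km/t.
\end{align*}
Here we used that $m$ and $km$ are bounded below away from the origin.

Let $w=Pv+g$, so that $Pw=Pv$ and $\Rem w=g$. By \eqref{eq:median}, both $N(u-w)$ and $N(w-v)$ are at most $N(u-v)+s'$. Since $\|Pv\|\le Ks/t$, Lemma \ref{l:many} gives $G_x(w)-G_{x'}(w)\le Ks'$. Combining this with Lemma \ref{l:barrier},
\begin{align*}
 G_x(u)-G_{x'}(v)&=[G_x(u)-G_x(w)]+[G_x(w)-G_{x'}(w)]+[G_{x'}(w)-G_{x'}(v)]\\
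 &\le K\big(N(u-v)+s'\big).
\end{align*}
Now let $s'\to s$.
\end{proof}

\subsection{Proof of Theorem \ref{t:reg}}

Let $a=(v,x_0)\in X\times\R^d$. Let $b=(b_1,b_2,b_3,s)$, with $b_i$ as in \eqref{eq:ell} and $s\in[0,1]$. Writing $t(x)=t(x,x_0)$, set
\begin{gather*}
 \ell_x:=K_1\Big(\ell^1_{b_1}+\ell^{t(x)}_{b_2}+\ell^{(s-t(x))^+}_{b_3}\Big),\\
 L_{ab}(u,x):=\ell_x(\tau_xu),\qquad c_{ab}:=G_{x_0}(v)-\ell_{x_0}(v).
\end{gather*}
Fix $u$ and $x$, and let $w=\tau_xu$. For the choice $s=t(x)$,
\begin{align*}
 c_{ab}+L_{ab}(u,x)=G_{x_0}(v)+K_1\Big(\ell^1_{b_1}(w-v)+\ell^{t(x)}_{b_2}(w)+\ell^{t(x)}_{b_3}(-v)\Big).
\end{align*}
By Lemma \ref{l:twopoint}, the supremum of the right side over $b_1,b_2,b_3$ is at least $G_x(w)$. If $a=(w,x)$, then $c_{ab}+L_{ab}(u,x)=G_x(w)$ for every $b$. Since $I(u,x)=I(0,x)+G_x(w)$, this proves \eqref{eq:minmax}.

The coefficients of $\ell^t_{(c,p,\sigma,y)}$ are given by \eqref{eq:coef}, with $c$, $p$ and $1/m(y)$ replaced by $tc$, $tp$ and $\lambda_t(y)\le1/m(y)$. This gives $[L_{ab}]\le K$ and \eqref{eq:f}. The position of each atom does not depend on $t$, and $t\mapsto\lambda_t(y)$ has Lipschitz constant $1/(k(y)m(y))$, which is bounded for $|y|\ge r$. Only atoms with $|y|\ge1/2$ contribute to $B$. Since $|t(x)-t(x')|\le\omega(|x-x'|)$, the continuity estimates follow. Each $L_{ab}$ has at most three atoms, with continuous weights, so it maps $X$ into $C^0_b$. \qed

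\section{Some examples}

These examples, in $X=C^2_b$, justify the three corrections listed in the introduction.

\begin{example}\label{ex:bound}
\emph{The free terms cannot be uniformly bounded.} Let $\Phi(s)=\sqrt{1+s^+}-1$. The operator $\Phi(u(x))$ satisfies Assumptions \ref{a:gcp}--\ref{a:tight}. The operator $\chi(x)\Phi(\int\chi u\,dy)$ satisfies Assumption \ref{a:gcp}, Assumption \ref{a:tight} with $\rho(R)=0$ for $R\ge2$, and Assumption \ref{a:reg} with $\omega(s)=s$. Suppose that either one had the form \eqref{eq:minmax} with $\sup_{ab}|f_{ab}(0)|<\infty$. Then $I(u,0)$ would stay within a bounded distance of the positively homogeneous functional $\inf_a\sup_bL_{ab}(u,0)$. This fails on large constants $u$, because $\Phi$ is unbounded and $\Phi(s)=o(s)$ as $s\to\infty$.
\end{example}

\begin{example}\label{ex:mod}
\emph{The term $I(0,\cdot)$ must be separated.} In any formula \eqref{eq:minmax}, the function $I(0,\cdot)=\min_a\sup_bf_{ab}$ inherits every common modulus of the $f_{ab}$. But for an arbitrary $g\in C^0_b$, the operator $I(u,x)=g(x)$ satisfies Assumptions \ref{a:gcp}, \ref{a:tight} and \ref{a:reg}, whatever the modulus $\omega$.
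\end{example}

\begin{example}\label{ex:max}
\emph{The supremum need not be attained.} The operator $I(u,x)=\limsup_{|y|\to\infty}u(y)$ satisfies Assumptions \ref{a:gcp} and \ref{a:ti}. Suppose that it has the form \eqref{eq:minmax} at $x=0$, with $\sup_{ab}[L_{ab}]<\infty$, and that for some $a$ the maximum
\begin{align*}
 \Psi(u)=\max_b\,\{f_{ab}(0)+L_{ab}(u,0)\}
\end{align*}
exists for every $u$. Simons' inequality \cite[Lemma 2]{Si} states that, if $(\phi_n)$ is a uniformly bounded sequence of functions on a set $S$ whose countable convex combinations all attain their suprema, then
\begin{align*}
 \sup_S\limsup_n\phi_n\ge\inf\big\{\sup\nolimits_S\phi:\phi\in\operatorname{conv}\{\phi_n\}\big\}.
\end{align*}
Fix $s>0$, and let $u_n=s(1-\chi(\cdot/n))$. The numbers $L_{ab}(u_n,0)$ lie in an interval $[0,M]$ independent of $b$ and $n$, and they tend to $0$ for each $b$. Every countable convex combination $u$ of the $u_n$ has $\Psi(u)\ge I(u,0)=s$, so its maximum is attained in $S=\{b:f_{ab}(0)\ge s-M\}$. The inequality, applied to $\phi_n(b)=f_{ab}(0)+L_{ab}(u_n,0)$, gives $\Psi(0)\ge s$. As $s$ is arbitrary, this is a contradiction.
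\end{example}

\appendix

\section{Attainment of the supremum}

\begin{proof}[Proof of Proposition \ref{p:max}]
We normalize $\Lambda=1$.

\emph{Step 1.} (A growing barrier.) Choose $R_i\ge1$ with $R_{i+1}\ge2R_i$ and $\rho(R_i)\le2^{-i}$. Put $\phi_i=1-\chi(\cdot/(4R_i))$ and $\tilde m=m+\sum_{i\ge1}\phi_i$, and define $\tilde N$ as $N$ with $\tilde m$ in place of $m$. If $s=\sup(\Rem w)^+/\tilde m$, then $\Rem w\le s(m+\phi_1+\dots+\phi_n)$ for large $n$, because $\Rem w$ is bounded. By Assumption \ref{a:tight}, adding $s\phi_i$ to the argument of $G_x$ changes its value by at most $2^{-i}s$. The proof of Lemma \ref{l:barrier} therefore gives
\begin{align}\label{eq:tilde}
 G_x(u)-G_x(v)\le K\tilde N(u-v).
\end{align}
From now on $K$ is fixed, and large enough for Lemma \ref{l:many} as well.

\emph{Step 2.} (Theorems \ref{t:main} and \ref{t:ti}.) Let $\mathcal K$ be the set of linear functionals $\ell\le K\tilde N$ on $X$. It is convex and compact for pointwise convergence, and $\max_{\mathcal K}\ell(w)=K\tilde N(w)$ by the Hahn--Banach theorem.

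In polar coordinates $(r,\xi)$, the function $\Rem w/\tilde m$ extends continuously to $[0,\infty]\times S^{d-1}$. It equals $\frac12D^2w(0)\xi\cdot\xi$ at $r=0$ and vanishes at $r=\infty$. By the Hahn--Banach and Riesz theorems, each $\ell\in\mathcal K$ is the sum of $c\,w(0)+p\cdot\nabla w(0)$ and the integral of this extension against a nonnegative measure of mass at most $K$. In other words,
\begin{align*}
 \ell(w)=c\,w(0)+p\cdot\nabla w(0)+\tr(AD^2w(0))+\int\Rem w\,d\mu,
\end{align*}
where $A\ge0$, $\mu\ge0$, and $|c|$, $|p|$, $\tr A$, $\int\tilde m\,d\mu$ are at most $K$. This is of L\'evy type, with $B=p+\int(\mathbf 1_{B_1}-\chi)y\,d\mu$. It remains to use $\mathcal K$ and \eqref{eq:tilde} in the proofs of the two theorems.

\emph{Step 3.} (Theorem \ref{t:reg}.) Make the reductions of Section \ref{sec:x}, and define the seminorm
\begin{align*}
 q(h):=\inf\Big\{\|h-g\|+\sup\frac{|g|}{km}\ :\ g\in X,\ g=0\text{ near }0\Big\}.
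\end{align*}
Lemma \ref{l:many} gives $|G_x-G_{x'}|\le Kt(x,x')q$. Let $b$ range over all maps $x\mapsto\ell_x\in\mathcal K$ with $|\ell_x-\ell_{x'}|\le Kt(x,x')q$. For $a=(v,x_0)$ put $L_{ab}(u,x)=\ell_x(\tau_xu)$ and $c_{ab}=G_{x_0}(v)-\ell_{x_0}(v)$, as before. The set of these maps is compact by Tychonoff's theorem, so the supremum over $b$ is always attained.

To obtain the moduli of $c$, $p$, $A$ and $\mu$, test $\ell_x-\ell_{x'}$ respectively on $1$, on $\chi(y)y_i$, on $\chi(y/\varepsilon)y_iy_j$ with $\varepsilon\to0$ (these functions are bounded in $C^2$), and on functions vanishing in $B_{r/2}$. The modulus of $B$ follows from those of $p$ and $\mu$. Continuity of $L_{ab}(u,\cdot)$ follows from $q\le\|\cdot\|$ and dominated convergence.

We must still find, for given $w,v,x,x_0$, an index $b$ with $G_x(w)-G_{x_0}(v)\le\ell_x(w)-\ell_{x_0}(v)$. If $x=x_0$, a constant map will do. Otherwise let $t=t(x,x_0)$. The functional
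\begin{align*}
 \Theta(w',v'):=K\inf_{h\in X}\big\{\tilde N(w'-h)+t\,q(h)+\tilde N(h-v')\big\}
\end{align*}
is sublinear on $X\times X$, and $\Theta(w,v)\ge G_x(w)-G_{x_0}(v)$. By the Hahn--Banach theorem there are linear $\ell',\ell''$ with $\ell'(w')-\ell''(v')\le\Theta(w',v')$, and with equality at $(w,v)$. Taking $h=0$ shows that $\ell',\ell''\in\mathcal K$. Taking $w'=v'=h$ shows that $|\ell'-\ell''|\le Ktq$. The required index is the map
\begin{equation*}
 y\longmapsto\ell''+\min\{1,t(y,x_0)/t\}\,(\ell'-\ell'').\qedhere
\end{equation*}
\end{proof}

\end{document}
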